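\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}

\title{Colorful Vector Balancing via Long Chords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the colorful vector balancing theorem of Ambrus and Bozzai: if $V_1,\dots,V_n\subseteq B_p^d$ and $0\in\sum_{i=1}^n\conv V_i$, then some choice of $v_i\in V_i$ satisfies
\[
\|v_1+\dots+v_n\|_2\le\sqrt d
\]
when $p=2$, and
\[
\|v_1+\dots+v_n\|_\infty\le 6\pi\sqrt d
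\]
when $p=\infty$. The constant $6\pi<19$ replaces their $22$. The proof for the maximum norm rests on an elementary lemma: a convex body whose chords in the coordinate directions are long on average contains an integer point.
\end{abstract}

\maketitle

\section{History and results}\label{sec:intro}

The classical vector balancing problem asks for signs that make $\pm v_1\pm\dots\pm v_n$ short, where the $v_i$ lie in the unit ball $B_p^d$ of the $\ell_p$-norm on $\R^d$. One can always reach norm at most $\sqrt d$ for $p=2$, and $O(\sqrt d)$ for $p=\infty$ by the theorem of Spencer~\cite{Sp85} and Gluskin~\cite{Gl89}.

B\'ar\'any and Grinberg~\cite{BG81} replaced the pairs $\{\pm v_i\}$ by arbitrary subsets $V_i$ of the unit ball, the color classes, subject to $0\in\sum_i\conv V_i$. They showed that in any norm, some \emph{selection} $v_1\in V_1,\dots,v_n\in V_n$ has a sum of norm at most $d$. Ambrus and Bozzai~\cite[Theorems 1.4 and 1.5]{AB} proved the bounds $\sqrt d$ for the Euclidean norm and $22\sqrt d$ for the maximum norm. Most of their work goes into the second bound, which they obtain by iterating a Gaussian random walk in a product of simplices.

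We prove both bounds, allowing an arbitrary target $x$ in place of the origin. Throughout, $[n]=\{1,\dots,n\}$.

\begin{theorem}[Euclidean Norm]\label{thm:two}
Let $V_1,\dots,V_n\subseteq B_2^d$ and $x\in\sum_{i\in[n]}\conv V_i$. Then some selection $v_i\in V_i$ satisfies
\[
\Big\|\sum_{i\in[n]}v_i-x\Big\|_2\le\sqrt d .
\]
\end{theorem}

\begin{theorem}[Maximum Norm]\label{thm:max}
Let $V_1,\dots,V_n\subseteq rB_2^d$, where $r>0$, and $x\in\sum_{i\in[n]}\conv V_i$. Then some selection $v_i\in V_i$ satisfies
\[
\Big\|\sum_{i\in[n]}v_i-x\Big\|_\infty\le 6\pi r .
\]
In particular, for families in $B_\infty^d\subseteq\sqrt d\,B_2^d$ the bound is $6\pi\sqrt d<19\sqrt d$.
\end{theorem}

The theorems of~\cite{AB} follow by taking $x=0$. The families $\{\pm e_i\}$, $i\in[d]$, attain the Euclidean bound. For the maximum norm, take the families $\{\pm h_i\}$, where the $h_i$ are the columns of a Hadamard matrix of order $k\in(d/2,d]$, padded with zeros. Every signed sum has Euclidean norm $k$, hence maximum norm at least $\sqrt k$, so the order $\sqrt d$ is optimal.

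For the families $\{\pm v_i\}$, a bound of the type in Theorem~\ref{thm:max} was conjectured by Koml\'os. It was recently proved by Guo, Fang and Lu~\cite{GFL}, and an elementary proof was then found by Karingula and Lovett~\cite{KL}. These two papers are the closest to ours. We use ideas from both, but none of their results. Our contribution is the Long Chord Lemma (Lemma~\ref{lem:chord}), which produces all the signs as one integer point of one explicit convex body. It replaces the variational analysis in~\cite{GFL}, as well as the splitting, pullback and discretization steps in~\cite{KL}. Section~\ref{sec:compare} gives the origin of each ingredient and compares the proofs.

Since a convex combination involves only finitely many vectors, we assume from now on that all families are finite.

\section{The Case of the Euclidean Norm}\label{sec:two}

This case is the classical Shapley--Folkman--Starr argument~\cite{Starr} in the probabilistic form of Cassels~\cite{Cassels}. It agrees in substance with the proof in~\cite{AB}, and we claim no novelty for it.

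\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $(x_1,\dots,x_n)$ be a vertex of the nonempty polytope
\[
P=\Big\{(y_1,\dots,y_n):\ y_i\in\conv V_i,\ \sum_{i\in[n]}y_i=x\Big\},
\]
and let $F=\{i: x_i\notin V_i\}$. For $i\in F$ the point $x_i$ is not a vertex of $\conv V_i$, so $x_i\pm u_i\in\conv V_i$ for some $u_i\neq0$. These vectors $u_i$ are linearly independent. Indeed, if $\sum_{i\in F}\alpha_iu_i=0$ with $\max|\alpha_i|=1$, then replacing $x_i$ by $x_i\pm\alpha_iu_i$ for $i\in F$ gives two distinct points of $P$ whose midpoint is our vertex. Hence $F$ has at most $d$ elements.

Choose independent random vectors $v_i\in V_i$ with $\EE v_i=x_i$, taking $v_i=x_i$ for $i\notin F$. Then
\[
\EE\Big\|\sum_{i\in[n]}v_i-x\Big\|_2^2=\sum_{i\in F}\big(\EE\|v_i\|_2^2-\|x_i\|_2^2\big)\le d ,
\]
so some outcome is a suitable selection.
\end{proof}

\section{The Case of the Maximum Norm}\label{sec:max}

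We first reduce Theorem~\ref{thm:max} to the following statement about signs.

\begin{prop}[Balancing by signs]\label{prop:signs}
For any $u_1,\dots,u_n\in B_2^d$ there are $\eps_1,\dots,\eps_n\in\{\pm1\}$ with $\|\sum_{i\in[n]}\eps_iu_i\|_\infty<3\pi$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
By scaling, let $r=1$. Fix $d$, and let $R$ be the supremum of
\[
\min_{v_1\in V_1,\dots,v_n\in V_n}\Big\|\sum_{i\in[n]}v_i-x\Big\|_\infty
\]
over all $n$, all finite $V_1,\dots,V_n\subseteq B_2^d$ and all $x\in\sum_i\conv V_i$. By Theorem~\ref{thm:two}, $R$ is finite.

Given such families and $x$, list every family twice and take $2x$ as the target. The definition of $R$ provides $a_i,b_i\in V_i$ with $\|\sum_i(a_i+b_i)-2x\|_\infty\le R$. Apply Proposition~\ref{prop:signs} to the vectors $(a_i-b_i)/2\in B_2^d$, and put
\[
v_i=\frac{a_i+b_i}2+\eps_i\,\frac{a_i-b_i}2\in\{a_i,b_i\}\subseteq V_i .
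\]
Then $\|\sum_iv_i-x\|_\infty\le R/2+3\pi$. Thus $R\le R/2+3\pi$, that is, $R\le6\pi$.
\end{proof}

The proposition follows from two lemmas. By a \emph{body} we mean a nonempty, bounded, open convex set. We write $|K|$ for the volume of $K$, and $z^{(i)}$ for the $i$th coordinate of a point~$z$.

\begin{lemma}[Large Overlap]\label{lem:overlap}
Identify $\R^d$ with $\R^d\times\{0\}\subset\R^{3d}$. There is a body $Q\subset(-\frac{3\pi}2,\frac{3\pi}2)^d\times\R^{2d}$, with centroid in $\{0\}\times\R^{2d}$, such that
\[
|Q\cap(Q+u)|\ge\Big(1-\frac{\|u\|_2}3\Big)|Q|\qquad\text{for all }u\in\R^d .
\]
\end{lemma}

\begin{lemma}[Long Chord Lemma]\label{lem:chord}
Let $K\subset\R^N$ be a body with centroid $c$, and let $0\le n\le N$. Suppose that
\begin{equation}\label{eq:long}
\int_0^\infty|K\cap(K+te_i)|\,dt\ge|K|\qquad\text{for all }i\in[n].
\end{equation}
Then $K$ contains a point $z$ with $z^{(i)}\in\Z$ for $i\le n$ and $z^{(i)}=c^{(i)}$ for $i>n$.
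\end{lemma}

Condition~\eqref{eq:long} says that the chord parallel to $e_i$ through a uniform random point of $K$ has expected length at least $2$; see~\eqref{eq:height}. We prove the lemmas in Sections~\ref{sec:overlap} and~\ref{sec:chord}, after showing how they are used.

\begin{proof}[Proof of Proposition~\ref{prop:signs}]
Take $Q$ from Lemma~\ref{lem:overlap}, let $q$ be its centroid, and set
\[
K=\Big\{(s,y)\in(-1,2)^n\times\R^{3d}:\ y+\sum_{i\in[n]}\big(s^{(i)}-\tfrac12\big)u_i\in Q\Big\}.
\]
This is a shear of $(-1,2)^n\times Q$, so it is a body of volume $3^n|Q|$ with centroid $(\frac12,\dots,\frac12,q)$. For $i\in[n]$ and $0\le t\le3$, integrating first in $y$ gives
\[
|K\cap(K+te_i)|=3^{n-1}(3-t)\,|Q\cap(Q+tu_i)|\ge\Big(1-\frac t3\Big)^2|K| .
\]
Since $\int_0^3(1-t/3)^2\,dt=1$, Lemma~\ref{lem:chord} yields a point $(s,q)\in K$ with $s\in\Z^n$. The only integers in $(-1,2)$ are $0$ and $1$, so the numbers $\eps_i=2s^{(i)}-1$ are signs, and
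\[
q+\frac12\sum_{i\in[n]}\eps_iu_i\in Q .
\]
The first $d$ coordinates of $q$ vanish, hence $\|\frac12\sum_i\eps_iu_i\|_\infty<\frac{3\pi}2$.
\end{proof}

\section{A Body with Large Overlaps}\label{sec:overlap}

We realize the product cosine-squared density of Smirnov and Vershynin~\cite{SV} as a marginal of a convex body.

\begin{proof}[Proof of Lemma~\ref{lem:overlap}]
Let $C=(-\frac{3\pi}2,\frac{3\pi}2)^d$. Put $f(x)=\prod_{j\in[d]}\cos(x^{(j)}/3)$ for $x\in C$, and $f=0$ elsewhere. Define
\[
Q=\big\{(x,w)\in C\times\R^{2d}:\ 0<w^{(k)}<f(x)^{1/d}\text{ for all }k\in[2d]\big\}.
\]
On $C$ the function $f^{1/d}$ is concave, being a geometric mean of positive concave functions. Hence $Q$ is a body. As $f$ is even, the centroid of $Q$ lies in $\{0\}\times\R^{2d}$.

The sections of $Q$ over the points $x\in C$ are nested cubes of volume $f(x)^2$. Therefore $|Q|=\int f^2$, and
\[
|Q\cap(Q+u)|=\int\min\{f(x)^2,f(x-u)^2\}\,dx=|Q|-\frac12\int\big|f(x)^2-f(x-u)^2\big|\,dx .
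\]
Write $\partial_u=\sum_ju^{(j)}\partial_j$. The function $f^2$ is continuously differentiable on $\R^d$, so integration along the segment $[x-u,x]$ and the Cauchy--Schwarz inequality give
\[
\frac12\int\big|f(x)^2-f(x-u)^2\big|\,dx\le\frac12\int|\partial_u(f^2)|=\int_C|f\,\partial_uf|\le\|f\|_{L^2(C)}\|\partial_uf\|_{L^2(C)} .
\]
On $(-\frac\pi2,\frac\pi2)$ we have $\int\sin\cos=0$ and $\int\sin^2=\int\cos^2$. Thus $\partial_1f,\dots,\partial_df$ are orthogonal in $L^2(C)$, each of norm $\frac13\|f\|_{L^2(C)}$. The right-hand side above is therefore $\frac13\|u\|_2\,|Q|$, as required.
\end{proof}

\section{Proof of the Long Chord Lemma}\label{sec:chord}

The only tool is Blaschke's shaking: slide all chords parallel to a coordinate axis until they rest on the orthogonal coordinate hyperplane.

\begin{proof}[Proof of Lemma~\ref{lem:chord}]
We use induction on $n$. For $n=0$, take $z=c$.

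Let $n\ge1$ and $H=e_n^\perp$. For $y\in H$, let $\ell(y)$ be the length of the possibly empty interval $\{t:\ y+te_n\in K\}$, and set
\[
K'=\{y+te_n:\ y\in H,\ 0<t<\ell(y)\}.
\]
Since $K$ is convex, $\ell$ is concave on the projection of $K$ to $H$, so $K'$ is a body. By Fubini's theorem $|K'|=|K|$, and the centroid of $K'$ agrees with $c$ in every coordinate except possibly the $n$th. Its $n$th coordinate is
\begin{equation}\label{eq:height}
\begin{split}
h=\frac1{|K|}\int_H\frac{\ell(y)^2}2\,dy
&=\frac1{|K|}\int_0^\infty\!\!\int_H\max\{\ell(y)-t,0\}\,dy\,dt\\
&=\frac1{|K|}\int_0^\infty|K\cap(K+te_n)|\,dt\ \ge\ 1 .
\end{split}
\end{equation}
The intersection of two intervals is no longer than the shorter one, with equality if they have the same left endpoint. Hence for $i<n$ and $t\ge 0$,
\[
|K\cap(K+te_i)|\le\int_H\min\{\ell(y),\ell(y-te_i)\}\,dy=|K'\cap(K'+te_i)| .
\]
Thus $K'$ satisfies~\eqref{eq:long} with $n-1$ in place of $n$.

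By induction, $K'$ contains a point $y+he_n$, where $y\in H$ has $y^{(i)}\in\Z$ for $i<n$ and $y^{(i)}=c^{(i)}$ for $i>n$. Then $\ell(y)>h\ge1$, so the interval $\{t:\ y+te_n\in K\}$ contains an integer~$m$. Take $z=y+me_n$.
\end{proof}

This completes the proof of Theorem~\ref{thm:max}.

\section{Relation to earlier proofs}\label{sec:compare}

Pairing vectors and balancing their half-differences is the technique of Lov\'asz, Spencer and Vesztergombi~\cite{LSV}. It was brought to the colorful setting by Bansal, Dadush, Garg and Lovett~\cite{BDGL}, and~\cite[Section~7]{AB} uses it to show that colors cost at most a factor $2$ over signs. Our inequality $R\le R/2+3\pi$ is that reduction, written without binary expansions.

By this reduction, any proof of the Koml\'os conjecture with constant at most $11$ gives the bound $22\sqrt d$. So does any proof of Spencer's theorem for $d$ vectors with constant at most $5.5$, as another factor $2$ is lost in passing to arbitrarily many vectors. The simplified Koml\'os proofs of Karingula and Lovett~\cite{KL}, Hollom~\cite{Hollom} and Bandeira~\cite{Bandeira} are stated with the unoptimized constants $36$, $18\sqrt3$ and $9\pi$, which are too large for this purpose. The constant $3\sqrt{2\pi}$ of~\cite{GFL}, since improved in~\cite{AS,Ercan}, is small enough. In particular, the statements of Proposition~\ref{prop:signs} and Theorem~\ref{thm:max} follow from known results, and it is the proof that is new. The value $3\pi$ was also reached through Fisher information in unpublished work of Jain, as reported in~\cite{KL}.

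From~\cite[Section~4]{GFL} we take the idea of treating the coefficient of a vector as a new variable, confined to an interval three times as long as the gap between its two admissible values, and then rearranging along this variable and estimating the mean height. In that paper this is done for one vector at a time, within Banaszczyk's scheme~\cite{Ba98}, and each step must return to a density on $\R^d$. The return requires the convexity of anisotropic Cheeger constants, together with separation and compactness arguments. The density $f^2$ and the estimate of its translates come from~\cite{SV}, and versions of the calculation in Section~\ref{sec:overlap} appear in both~\cite{GFL} and~\cite{KL}.

From~\cite{KL} we take the idea that the return to $\R^d$ can be avoided if the induction preserves the means of the added coordinates. There it is applied to finitely supported distributions. Each step splits the distribution into two layers, and later pulls a convex combination back by redistributing its mass. The initial density is rounded to a grid, and real vectors are reached as limits of rational ones.

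Introducing all the coefficients at once removes these steps. The vectors and the signs disappear from the induction, which involves only a convex body, and the pullback becomes the fact that an interval longer than $1$ contains an integer. The argument proves existence only: unlike the random walk of~\cite{AB}, it does not supply a polynomial time algorithm.

\begin{thebibliography}{99}

\bibitem{AS} E.~Akbas and S.~Sra, \emph{Tighter bounds on Koml\'os discrepancy: existence and algorithmic results}, arXiv:2609.27172 (2026).

\bibitem{AB} G.~Ambrus and R.~Bozzai, \emph{Colorful vector balancing}, arXiv:2302.10865 (2023).

\bibitem{Ba98} W.~Banaszczyk, \emph{Balancing vectors and Gaussian measures of $n$-dimensional convex bodies}, Random Structures Algorithms \textbf{12} (1998), 351--360.

\bibitem{Bandeira} A.~S. Bandeira, exposition of a proof of the Koml\'os conjecture, Randomstrasse 101 blog (2026); cited as described in~\cite{Hollom,KL}.

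\bibitem{BDGL} N.~Bansal, D.~Dadush, S.~Garg and S.~Lovett, \emph{The Gram--Schmidt walk: a cure for the Banaszczyk blues}, Proc. 50th STOC (2018), 587--597.

\bibitem{BG81} I.~B\'ar\'any and V.~S. Grinberg, \emph{On some combinatorial questions in finite-dimensional spaces}, Linear Algebra Appl. \textbf{41} (1981), 1--9.

\bibitem{Cassels} J.~W.~S. Cassels, \emph{Measures of the non-convexity of sets and the Shapley--Folkman--Starr theorem}, Math. Proc. Cambridge Philos. Soc. \textbf{78} (1975), 433--436.

\bibitem{Ercan} E.~Ercan, \emph{Vector balancing in convex order}, arXiv:2609.38228 (2026).

\bibitem{Gl89} E.~D. Gluskin, \emph{Extremal properties of orthogonal parallelepipeds and their applications to the geometry of Banach spaces}, Math. USSR-Sb. \textbf{64} (1989), 85--96.

\bibitem{GFL} S.~Guo, E.~X. Fang and J.~Lu, \emph{Vector balancing via directional total variation}, arXiv:2609.11189 (2026).

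\bibitem{Hollom} L.~Hollom, \emph{Proving the Koml\'os conjecture slowly}, arXiv:2611.03427 (2026).

\bibitem{KL} S.~R. Karingula and S.~Lovett, \emph{An elementary proof of the Koml\'os conjecture}, arXiv:2609.20979 (2026).

\bibitem{LSV} L.~Lov\'asz, J.~Spencer and K.~Vesztergombi, \emph{Discrepancy of set-systems and matrices}, European J. Combin. \textbf{7} (1986), 151--160.

\bibitem{SV} G.~Smirnov and R.~Vershynin, preprint on discrepancy and Fisher information (2026); cited as described in~\cite[Sections 1.2 and 2]{GFL}.

\bibitem{Sp85} J.~Spencer, \emph{Six standard deviations suffice}, Trans. Amer. Math. Soc. \textbf{289} (1985), 679--706.

\bibitem{Starr} R.~M. Starr, \emph{Quasi-equilibria in markets with non-convex preferences}, Econometrica \textbf{37} (1969), 25--38.

\end{thebibliography}

\end{document}
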